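\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Random ball-polyhedra and intrinsic volumes\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paouris and Pivovarov proved that the intrinsic volumes of an intersection of Euclidean balls with independent random centers, drawn from a bounded density, are stochastically largest when the density is uniform on a ball. We prove this in hyperbolic space, in every dimension and for all radii, for the volume and for all the intrinsic volumes defined by a hyperbolic Steiner formula. The main ingredient is a new Brunn--Minkowski inequality for these functionals, with Minkowski addition taken in the upper half-space model. We also treat the classical quermassintegrals $W_k$ in an explicit range, which includes all radii when $n\ge 7k+19$, and the volume in a hemisphere.
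\end{abstract}

\section{Introduction}

This paper concerns stochastic isoperimetric inequalities for \emph{ball-polyhedra}, that is, finite intersections of balls, in curved spaces. Our starting point is a theorem of Paouris and Pivovarov \cite[Theorem 1.1]{PP}. Let $X_1,\dots,X_N$ be independent points of $\R^n$ with a density bounded by one, and let $Z_1,\dots,Z_N$ be independent and uniform in a ball of volume one. Then every intrinsic volume $V_j$ satisfies
\begin{equation}\label{eq:PP}
\PP\Big(V_j\Big(\bigcap_{i=1}^N B(X_i,R)\Big)>s\Big)\le
\PP\Big(V_j\Big(\bigcap_{i=1}^N B(Z_i,R)\Big)>s\Big)
\end{equation}
for all $R,s>0$. The proof combines Steiner symmetrization with the concavity of $V_j^{1/j}$ under Minkowski addition.

The related results on the sphere $S^n$ and in hyperbolic space $\HH^n$ come from two-point symmetrization, and they are deterministic or concern averages. The rearrangement inequalities of Burchard and Schmuckenschl\"ager \cite{BS} apply to the integer moments of the volume in \eqref{eq:PP}. Bezdek \cite{Be1} proved the limiting case $N=\infty$ for the volume in all three geometries; for his Euclidean results on the other intrinsic volumes see \cite{Be2,Be3}. Hack and Pivovarov \cite{HP} proved a randomized Urysohn inequality in $S^n$ and $\HH^n$, and a randomized spherical Blaschke--Santal\'o inequality, both in expectation. We know of no earlier proof of the stochastic dominance \eqref{eq:PP} in a curved space, even for the volume.

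As in $\R^n$, we define intrinsic volumes in $\HH^n$ by a Steiner formula. Let $K_\eps$ be the closed $\eps$-neighborhood of a ball-polyhedron $K\ne\emptyset$, let $o$ be a fixed point, and let $\omega_k$ be the volume of the unit ball of $\R^k$. There are unique numbers $V_j(K)$ such that, for all $\eps\ge0$,
\begin{equation}\label{eq:steiner}
\vol(K_\eps)=\vol(B(o,\eps))+\sum_{j=1}^n\omega_{n-j}V_j(K)\,
e^{-(j-1)\eps}\sinh^{n-j}\eps .
\end{equation}
This is a regrouping of the usual hyperbolic Steiner formula; see Lemma \ref{lem:steiner}. The $V_j$ are monotone, continuous and invariant under isometries. Here $V_n$ is the volume, and $2V_{n-1}$ is the surface area plus $n-1$ times the volume. In curvature $-a^2$ the last two factors in \eqref{eq:steiner} become $e^{-(j-1)a\eps}(\sinh(a\eps)/a)^{n-j}$, so $a\to0$ gives the Euclidean definition. All functionals are set to zero on the empty set.

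\begin{theorem}\label{thm:hyp}
Let $n\ge2$, $N\ge1$ and $R>0$. Let $X_1,\dots,X_N$ be independent points of $\HH^n$ with a density bounded by one, and let $Z_1,\dots,Z_N$ be independent and uniform in a geodesic ball of volume one. Then \eqref{eq:PP} holds for all $1\le j\le n$ and $s\ge0$.
\end{theorem}

With \cite{PP}, this covers every constant nonpositive curvature. The radii and densities may also depend on $i$ (Theorem \ref{thm:main}). Letting $N\to\infty$ extends Bezdek's hyperbolic inequality from the volume to all $V_j$. For a compact set $\Omega$, write $\Omega^R=\bigcap_{x\in\Omega}B(x,R)$.

\begin{corollary}\label{cor:BS}
Let $\Omega\subseteq\HH^n$ be compact with positive volume, and let $B$ be a ball of the same volume. Then $V_j(\Omega^R)\le V_j(B^R)$ for all $R>0$ and $1\le j\le n$.
\end{corollary}

The proof of Theorem \ref{thm:hyp} takes place in the upper half-space model. There geodesic balls are Euclidean balls and horizontal translations are isometries. Steiner symmetrization along horizontal lines, which are horocycles, can therefore be used once the following inequality is available. Let $\CC$ be the class of nonempty compact subsets of the half-space that are convex in the Euclidean sense. Formula \eqref{eq:steiner} defines $V_j$ on all of $\CC$.

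\begin{theorem}\label{thm:BM}
For $K,L\in\CC$, $\lambda\in[0,1]$ and $1\le j\le n$,
\[
V_j\big((1-\lambda)K+\lambda L\big)\ge\min\{V_j(K),V_j(L)\},
\]
where the sum is the Euclidean Minkowski sum in the half-space.
\end{theorem}

For $j=n$ this is the endpoint case of Borell's theorem on convex measures \cite{Bo}, and $j=1$ follows from that case. For $1<j<n$ we study the spectrum of the second variation, as in Hilbert's proof of the Brunn--Minkowski inequality (see \cite{SvH} for an account). Instead of determining the kernel, we show that the number of positive eigenvalues cannot increase when the body grows.

Other hyperbolic additions have been studied by Assouline and Klartag \cite{AK} and by Li and Xu \cite{LX}. The latter work with the modified quermassintegrals of Andrews, Chen and Wei \cite{ACW}, which are built from the shifted principal curvatures $\kappa_i-1$. The $V_j$ are built in the same way from $\kappa_i+1$. Hypersurfaces with $\kappa_i>-1$ were studied in \cite{EGM}.

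Hyperbolic space also carries the classical quermassintegrals $W_k$, $1\le k\le n-1$. Up to a constant, $W_k(K)$ is the measure of the totally geodesic $k$-planes that meet $K$, and $W_1$ is the surface area; see \cite{WX,WZ}. We call $(k,R)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\begin{aligned}
&k=1 &&\text{and}\quad 5\tanh R\le n-3,\qquad\text{or}\\
&1\le k\le n-3 &&\text{and}\quad 6(k+3)\tanh R\le n-k-1.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:W}
If $(k,R)$ is admissible, then Theorem \ref{thm:hyp} and Corollary \ref{cor:BS} hold with $W_k$ in place of $V_j$. In particular, they hold for all radii for the surface area when $n\ge8$, and for $W_k$ when $n\ge7k+19$.
\end{theorem}

On the sphere we treat the volume when all the balls lie in one hemisphere.

\begin{theorem}\label{thm:sphere}
Let $n\ge2$ and $0<R<\pi/2$. Let $X_1,\dots,X_N$ be independent points of $S^n$ with a density that is bounded by $a$ and vanishes outside a cap of radius $\pi/2-R$. Let $Z_1,\dots,Z_N$ be independent and uniform in a cap of volume $1/a$. Then \eqref{eq:PP} holds for the spherical volume and all $s\ge0$.
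\end{theorem}

One would like to have \eqref{eq:PP} for every $W_k$ and every radius in both geometries. On the sphere this is false for radii near $\pi$ (Remark \ref{rem:sphere}). We do not settle the non-admissible pairs $(k,R)$ in $\HH^n$, or the spherical case $R\le\pi/2$ beyond Theorem \ref{thm:sphere}.

Section \ref{sec:prelim} fixes notation and establishes \eqref{eq:steiner}. Theorem \ref{thm:BM} and its counterpart for $W_k$ are proved in \S\ref{sec:BM}, and the stochastic inequalities in \S\ref{sec:random}. In \S\ref{sec:last} we deduce Corollary \ref{cor:BS} and discuss the remaining cases.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and $m=n-1$. We identify $\HH^n$ with $\{x\in\R^n:x_n>0\}$, with metric $x_n^{-2}|dx|^2$ and volume element $x_n^{-n}dx$. The distance satisfies
\begin{equation}\label{eq:dist}
\cosh d(x,x')=1+\frac{|x-x'|^2}{2x_nx_n'} .
\end{equation}
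Dilations about the origin, horizontal translations and the reflection $x_1\mapsto-x_1$ are isometries. The closed geodesic ball $B(x,r)$ is the Euclidean ball with center $x+(\cosh r-1)x_ne_n$ and radius $x_n\sinh r$. Both depend linearly on $x$. Hence, for $K,L\in\CC$, the set $K_\eps$ belongs to $\CC$ and depends continuously on $K$, and
\begin{equation}\label{eq:parallel}
(1-\lambda)K_\eps+\lambda L_\eps\subseteq\big((1-\lambda)K+\lambda L\big)_\eps .
\end{equation}

A functional is \emph{quasi-concave} if it satisfies the inequality of Theorem \ref{thm:BM}. We use the following two results. The second is a form, due to Christ \cite{Ch}, of the inequality of Rogers \cite{Ro} and Brascamp, Lieb and Luttinger \cite{BLL}; see \cite[\S3]{PP}.

\begin{theorem}[Borell \cite{Bo}]\label{thm:borell}
Let $w>0$ be a function on an open convex subset of $\R^n$ such that $w^{-1/n}$ is convex. Then $K\mapsto\int_Kw$ is quasi-concave on the nonempty compact convex subsets of that set.
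\end{theorem}

\begin{theorem}\label{thm:BLL}
Let $C\subseteq\R^N$ be convex with $C=-C$. Let $E_1,\dots,E_N\subseteq\R$ have finite measure, and let $I_i$ be the centered interval of length $|E_i|$. Then $|C\cap\prod_iE_i|\le|C\cap\prod_iI_i|$.
\end{theorem}

We write $\sigma_k$ for the $k$-th elementary symmetric function, with $\sigma_0=1$, and $\sigma_k(x|i)$ when $x_i$ is omitted. Recall that $\log\sigma_k$ is concave on the positive orthant.

Let $\CC^\infty$ consist of those $K\in\CC$ whose Euclidean support function $h$ is smooth on $S^{n-1}$ and has $A=\nabla^2h+hI$ positive definite. We identify $K$ with $h$. The boundary point with outer normal $\theta$ has height $y=\langle\nabla h+h\theta,e_n\rangle$. Note that $y$ and $A$ are linear in $h$. The hyperbolic principal curvatures $\kappa_1,\dots,\kappa_m$ at this point are the eigenvalues of
\begin{equation}\label{eq:shape}
\mathcal S=yA^{-1}-\theta_nI ,
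\end{equation}
so $\kappa_i>-1$. The hyperbolic area element is $y^{-m}\det A\,d\theta$, and a variation $f$ of $h$ has hyperbolic normal speed $f/y$. For $0\le k\le m$ and $c\in\{0,1\}$ put
\[
\mu_{k,c}=y^{-n}\det A\;\sigma_k(\kappa_1+c,\dots,\kappa_m+c).
\]
This is $y^{-n}$ times a polynomial in $y$ and the entries of $A$. Below, $D$ denotes the derivative with respect to $h$.

\begin{lemma}\label{lem:steiner}
There are unique functionals $V_1,\dots,V_n$ on $\CC$ satisfying \eqref{eq:steiner}. They are continuous and monotone, they vanish on points, and they agree on congruent members of $\CC$. On $\CC^\infty$,
\begin{equation}\label{eq:varV}
\omega_k\,DV_{n-k}[f]=\int_{S^{n-1}}\mu_{k,1}\,f\,d\theta\qquad(0\le k\le m).
\end{equation}
\end{lemma}

\begin{proof}
Let $K\in\CC^\infty$. A geodesic ball tangent to $K$ from outside is a Euclidean ball, so it meets $K$ in one point only. Therefore $\partial K_\eps$ is the parallel hypersurface of $\partial K$. Its area element is that of $\partial K$ multiplied by
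\[
\prod_{i=1}^m(\cosh\eps+\kappa_i\sinh\eps)
=\prod_{i=1}^m\big(e^{-\eps}+(\kappa_i+1)\sinh\eps\big)>0 .
\]
When $K$ varies, corresponding points of $\partial K$ and $\partial K_\eps$ have the same normal speed. Thus
\begin{equation}\label{eq:varpar}
D\vol(K_\eps)[f]=\sum_{k=0}^me^{-(m-k)\eps}\sinh^k\eps\int\mu_{k,1}f\,d\theta .
\end{equation}
Integrating along the Minkowski segment from a point of $K$ to $K$ gives \eqref{eq:steiner} on $\CC^\infty$.

The $n$ functions of $\eps$ in \eqref{eq:varpar} are linearly independent. So each $V_j$ is a fixed linear combination of $n$ values of $\vol(K_\eps)-\vol(B(o,\eps))$. This gives \eqref{eq:varV}, uniqueness, invariance, and the continuous extension to $\CC$. Monotonicity follows from $\mu_{k,1}>0$ and approximation.
\end{proof}

On compact geodesically convex sets, $W_k$ is likewise continuous, monotone and invariant, and it vanishes on points. With a suitable normalization, its first variation at a smooth body with $\kappa_i>0$ is \cite[Proposition 3.1]{WX}
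\begin{equation}\label{eq:varW}
DW_k[f]=\int_{S^{n-1}}\mu_{k,0}\,f\,d\theta .
\end{equation}
Let $\CC_R^\infty$ consist of the bodies in $\CC^\infty$ with all $\kappa_i\ge\coth R$; these are geodesically convex. By \eqref{eq:shape}, the condition reads $(\coth R+\theta_n)A\le yI$. Hence $\CC^\infty_R$ is closed under Minkowski convex combinations.

\section{Brunn--Minkowski inequalities in the half-space model}\label{sec:BM}

In this section we prove Theorem \ref{thm:BM} together with the following result.

\begin{theorem}\label{thm:BMW}
If $(k,R)$ is admissible, then $W_k$ is quasi-concave on $\CC_R^\infty$.
\end{theorem}

We first dispose of the two extreme cases of Theorem \ref{thm:BM}.

\begin{lemma}\label{lem:ends}
$V_n$ and $V_1$ are quasi-concave on $\CC$.
\end{lemma}

\begin{proof}
For $V_n$, apply Theorem \ref{thm:borell} with $w=x_n^{-n}$. By \eqref{eq:parallel}, $K\mapsto\vol(K_\eps)$ is then quasi-concave for each $\eps$. Finally, $\omega_mV_1(K)$ is the limit of $\big(\vol(K_\eps)-\vol(B(o,\eps))\big)/\sinh^m\eps$ as $\eps\to\infty$.
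\end{proof}

We treat the remaining cases together, with the following notation.
\begin{itemize}
\item[(I)] $c=1$, $1\le k<m$, $\Phi=\omega_kV_{n-k}$ and $\mathcal D=\CC^\infty$.
\item[(II)] $c=0$, $(k,R)$ is admissible, $\Phi=W_k$ and $\mathcal D=\CC_R^\infty$.
\end{itemize}
In both cases put $\mu=\mu_{k,c}>0$ and $l=m-k\ge1$, so that $D\Phi[f]=\int\mu f\,d\theta$.

\subsection{A pointwise inequality}

The next lemma is needed only in case (II). Its induction is modelled on Oppenheim's trickle-down argument \cite{Op}.

\begin{lemma}\label{lem:var}
Let $k\ge1$, $l\ge2$ and $t_1,\dots,t_{k+l}\in(0,1]$. Let $T$ be a random $l$-element subset of $\{1,\dots,k+l\}$, chosen with probability proportional to $\prod_{i\in T}t_i$. Put $q_i=\PP(i\in T)$ and $\tau_i=t_i/(2k+6)$. Then, for $v\in\R^{k+l}$ and $v(T)=\sum_{i\in T}v_i$,
\[
\Var v(T)\le\sum_i\frac{q_iv_i^2}{1+l\tau_i}.
\]
\end{lemma}

\begin{proof}
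We fix $k$ and induct on $l$. Let $l=2$, and put $\sigma=\sigma_2(t)$, $\eta_i=q_it_i/(k+1)$ and $Y=\sum\eta_i$. Since $q_i=t_i\sum_{j\ne i}t_j/\sigma$ and $\sum q_i=2$, we have $\eta_i\le t_i^2/\sigma$ and $Y\le2/(k+1)$. The quadratic form
\[
G(v)=\sum_i\eta_iv_i^2+\sigma^{-1}\sum_{i\ne j}t_it_jv_iv_j
\]
is at most $\sigma^{-1}\langle t,v\rangle^2$, so it has at most one positive eigenvalue. Its polarization satisfies $G(v,\mathbf 1)=\langle q+\eta,v\rangle$, and $G(\mathbf 1)=2+Y>0$. Hence, using the Cauchy--Schwarz inequality twice,
\[
G(v)\le\frac{\langle q+\eta,v\rangle^2}{2+Y}
\le\langle q,v\rangle^2+\frac{\langle\eta,v\rangle^2}{1+Y}
\le\langle q,v\rangle^2+\frac{Y}{1+Y}\sum_i\eta_iv_i^2 .
\]
Now $\Var v(T)=\sum(q_i-\eta_i)v_i^2+G(v)-\langle q,v\rangle^2$, and $\eta_i/(1+Y)\ge2\tau_iq_i$. Thus $\Var v(T)\le\sum q_i(1-2\tau_i)v_i^2$, which proves the case $l=2$.

Let $l\ge3$, and put $\beta_i=(1+l\tau_i)^{-1}$ and $\beta_i'=(1+(l-1)\tau_i)^{-1}$. Let $C$ be the matrix of the form $\Var v(T)$, and let $J$ be a uniformly chosen element of $T$. We have $\PP(J=i)=q_i/l$ and $\EE[v(T)\mid J=i]=\EE v(T)+(Cv)_i/q_i$. Given $J=i$, the set $T\setminus\{i\}$ has a law of the same kind, with parameters $k$ and $l-1$. The law of total variance and the induction hypothesis give
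\begin{equation}\label{eq:total}
\langle Cv,v\rangle\le\frac{l-1}{l}\sum_iq_i\beta_i'v_i^2+\frac1l\sum_i\frac{(Cv)_i^2}{q_i}.
\end{equation}
Let $v\neq0$ maximize $\langle Cv,v\rangle/\sum q_i\beta_iv_i^2$, and suppose that the maximum $\zeta$ exceeds $1$. Then $(Cv)_i=q_iw_iv_i$ with $w_i=\zeta\beta_i$, and \eqref{eq:total} becomes
\begin{equation}\label{eq:contra}
\sum_iq_iv_i^2\big[w_i(l-w_i)-(l-1)\beta_i'\big]\le0 .
\end{equation}
The concavity of $\log\sigma_l$ says that $\langle Cv,v\rangle\le\sum q_iv_i^2$. So $\zeta\le\max_i\beta_i^{-1}\le1+l/8<l-1$, and therefore $\beta_i<w_i<l-\beta_i$. It follows that
\[
w_i(l-w_i)>\beta_i(l-\beta_i)=(l-1)\beta_i'+\tau_i\beta_i^2\beta_i',
\]
which contradicts \eqref{eq:contra}.
\end{proof}

\begin{lemma}\label{lem:point}
In cases (I) and (II), for each $h\in\mathcal D$ the operator $f\mapsto D\mu[f]$ is elliptic, and every smooth $f$ satisfies the pointwise inequality
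\begin{equation}\label{eq:point}
D^2\mu[f,f]\le\frac{2\,(D\mu[f])^2}{\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$ and put $b=c-\theta_n$. Then $\mu=y^{-1}P(A/y)$, where
\[
P(A)=\det A\;\sigma_k(A^{-1}+bI).
\]
The relevant domain of $P$ is $\{A>0\}$ in case (I), and $\{0<A\le(\coth R+\theta_n)^{-1}I\}$ in case (II). Let $a_i$ be the eigenvalues of $A$ in this domain. Put $\tilde\kappa_i=a_i^{-1}+b>0$ and $t_i=1/\tilde\kappa_i$. In case (II) we have $\tilde\kappa_i\ge\coth R$.

For ellipticity, note that
\begin{equation}\label{eq:symbol}
\frac{\partial P}{\partial a_i}=\big[\sigma_k(\tilde\kappa|i)+b\,\sigma_{k-1}(\tilde\kappa|i)\big]\prod_{j\ne i}a_j .
\end{equation}
This is positive if $b\ge0$, because $k<m$. If $b<0$, we are in case (II) and $b\ge-1$. Then $k\sigma_k(\tilde\kappa|i)\ge l\coth R\;\sigma_{k-1}(\tilde\kappa|i)$, and $l\coth R>k$ by \eqref{eq:adm}. So \eqref{eq:symbol} is again positive.

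We claim that $\log P$ is concave. This implies that $1/P$ is convex, and hence that $1/\mu=y/P(A/y)$ is convex in $(y,A)$. Since $y$ and $A$ are linear in $h$, this gives \eqref{eq:point}. By Davis's theorem on spectral functions \cite{Da}, it suffices to prove concavity in $(a_1,\dots,a_m)$. We have
\[
P=\sigma_l(t)\prod_i(1+ba_i),\qquad t_i=\frac{a_i}{1+ba_i}.
\]
If $b\ge0$, each $t_i$ is concave in $a_i$, and $\log\sigma_l$ is concave and increasing. This proves the claim for $b\ge0$, and in particular in case (I).

Now let $b=-\nu$ with $0<\nu\le1$. We differentiate at $\alpha=0$ along $a_i(1+\alpha z_i)$. Suppose first that the second alternative in \eqref{eq:adm} holds. Write $P=\sum_{|T|=l}\pi_T$, where $\pi_T=\prod_{i\in T}a_i\prod_{i\notin T}(1-\nu a_i)$. These weights are proportional to $\prod_{i\in T}t_i$. With $v_i=(1+\nu t_i)z_i$,
\[
(\log\pi_T)'=v(T)-\nu\sum_it_iz_i,\qquad(\log\pi_T)''\le-\sum_{i\in T}z_i^2 .
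\]
Hence $(\log P)''\le\Var v(T)-\sum q_iz_i^2$. Apply Lemma \ref{lem:var} to the numbers $t_i/\tanh R\le1$. By \eqref{eq:adm}, $1+l\tau_i\ge1+3t_i\ge(1+\nu t_i)^2$. Thus $(\log P)''\le0$.

Suppose finally that $k=1$ and $(m-2)\coth R\ge5$. Put $u_i=\tilde\kappa_i+\nu$ and $H=\sum\tilde\kappa_i$, and assume that $u_1$ is the largest $u_i$. Then
\begin{equation}\label{eq:k1}
-H(\log P)''=\sum_i(H-2u_i)z_i^2+\frac{\langle u,z\rangle^2}{H}.
\end{equation}
Let $G=H-u_1=\sigma_1(\tilde\kappa|1)-\nu>0$. Since $2\sigma_2(\tilde\kappa|1)\ge5\sigma_1(\tilde\kappa|1)$,
\[
G^2-\sum_{i\ge2}u_i^2=2\sigma_2(\tilde\kappa|1)-4\nu\sigma_1(\tilde\kappa|1)-(m-2)\nu^2\ge0 .
\]
Put $\delta=2u_1-H=u_1-G$. If $\delta\le0$, all terms in \eqref{eq:k1} are nonnegative. Let $\delta>0$ and $z'=(z_2,\dots,z_m)$. Then $H-2u_i\ge\delta$ for $i\ge2$, and $u_1|z_1|\le|\langle u,z\rangle|+G|z'|$. Since $\delta H+G^2=u_1^2$, the Cauchy--Schwarz inequality gives $z_1^2\le\langle u,z\rangle^2/(\delta H)+|z'|^2$. So \eqref{eq:k1} is nonnegative.
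\end{proof}

\subsection{The second variation}

Let $Q_h(f,g)=D^2\Phi[f,g]=\int g\,D\mu[f]\,d\theta$. This form is symmetric because it is a Hessian.

\begin{lemma}\label{lem:index}
In cases (I) and (II), for each $h\in\mathcal D$ there is no two-dimensional space of smooth functions on which $Q_h$ is positive definite.
\end{lemma}

\begin{proof}
First let $h$ be a small geodesic ball, so that $\mathcal S=\kappa I$ with $\kappa$ a large constant. Then $\mu$ and $\mu_*=\mu_{m,1}$ are constant positive multiples of $\mu_0=\mu_{0,1}$. At this body,
\[
\frac{D\mu}{\mu}=\frac{D\mu_0}{\mu_0}+\frac km\,\frac{\tr D\mathcal S}{\kappa+c},
\qquad
\frac{D\mu_*}{\mu_*}=\frac{D\mu_0}{\mu_0}+\frac{\tr D\mathcal S}{\kappa+1}.
\]
Hence $D\mu/\mu=(1-\gamma)D\mu_0/\mu_0+\gamma D\mu_*/\mu_*$ with $\gamma=\frac km\cdot\frac{\kappa+1}{\kappa+c}$. Since $k<m$, we have $\gamma\in[0,1]$ for large $\kappa$. So $Q_h$ is a nonnegative combination of $D^2V_n$ and $D^2V_1$. On the hyperplane $\{f:\int\mu_0f=0\}$ both $DV_n$ and $DV_1$ vanish, so both Hessians are nonpositive there by Lemma \ref{lem:ends}. This proves the assertion for small balls.

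For general $h$, let $h_0$ be a small ball contained in $h$. Put $g=h-h_0\ge0$ and $h_\alpha=h_0+\alpha g\in\mathcal D$ for $\alpha\in[0,1]$. The operators $L_\alpha=D\mu(h_\alpha)$ are symmetric and elliptic, and their coefficients are analytic in $\alpha$. On $L^2(S^{n-1})$, with domain $H^2$, they form a self-adjoint analytic family of type (A) with compact resolvent. By \cite[Theorem VII.3.9]{Ka}, their eigenvalues and a complete orthonormal system of eigenfunctions can be chosen to be analytic in $\alpha\in[0,1]$.

Let $L_\alpha f=\zeta f$ be one such branch. The function $f$ is smooth by elliptic regularity. The symmetry of $D^3\Phi$, followed by \eqref{eq:point} and $g\ge0$, gives
\[
\zeta'=\int f\,D^2\mu[f,g]=\int g\,D^2\mu[f,f]
\le2\zeta^2\int\frac{gf^2}{\mu}\le C\zeta^2 .
\]
By Gr\"onwall's lemma, a branch with $\zeta(0)\le0$ remains nonpositive. At most one branch is positive at $\alpha=0$, so the same is true at $\alpha=1$.
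\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:BM} and \ref{thm:BMW}]
By Lemma \ref{lem:ends} and the continuity of $V_j$, it suffices to prove that $\Phi$ is quasi-concave on $\mathcal D$ in cases (I) and (II). Dilations are isometries, so $\Phi(\alpha h)=\Phi(h)$ for $\alpha>0$. Differentiating gives
\[
Q_h(h,f)=-D\Phi[f],\qquad Q_h(h,h)=0 .
\]
We claim that
\begin{equation}\label{eq:tangent}
D\Phi[f]=0\quad\Longrightarrow\quad Q_h(f,f)\le0 .
\end{equation}
Suppose that $D\Phi[f]=0$ and $Q_h(f,f)>0$. By Lemma \ref{lem:index}, $Q_h$ is negative semidefinite on the $Q_h$-orthogonal complement of $f$. This complement contains the null vector $h$. By the Cauchy--Schwarz inequality, $h$ is orthogonal to the whole complement, and it is also orthogonal to $f$. Thus $Q_h(h,\cdot)=0$. This is impossible, since $D\Phi[1]=\int\mu>0$.

Now let $h_0,h_1\in\mathcal D$, $f=h_1-h_0$ and $\varphi(\lambda)=\Phi(h_0+\lambda f)$. At $h=h_0+\lambda f$, apply \eqref{eq:tangent} to $f-\xi$, where $\xi$ is the constant $\varphi'(\lambda)/D\Phi[1]$. This gives
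\[
\varphi''(\lambda)\le2\xi\,Q_h(f,1)-\xi^2Q_h(1,1)\le C|\varphi'(\lambda)|\qquad(0\le\lambda\le1).
\]
By Gr\"onwall's lemma, once $\varphi'$ is nonpositive it stays nonpositive. Therefore $\varphi(\lambda)\ge\min\{\varphi(0),\varphi(1)\}$.
\end{proof}

\section{Stochastic dominance for random ball-polyhedra}\label{sec:random}

We now prove a statement that contains Theorems \ref{thm:hyp} and \ref{thm:sphere} and the stochastic part of Theorem \ref{thm:W}. Fix radii $r_1,\dots,r_N>0$, and consider three settings.
\begin{itemize}
\item[(a)] The space is $\HH^n$, and $\phi=V_j$ with $1\le j\le n$.
\item[(b)] The space is $\HH^n$, and $\phi=W_k$, where $(k,R)$ is admissible and $r_i\le R$ for all $i$.
\item[(c)] The space is $S^n$, $\phi$ is the volume, and $r_i<\pi/2$ for all $i$. The $i$-th density vanishes outside the open cap $D_i$ of radius $\pi/2-r_i$ about a fixed point $o$.
\end{itemize}
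Put
\[
F(x_1,\dots,x_N)=\phi\Big(\bigcap_{i=1}^NB(x_i,r_i)\Big).
\]
This function is invariant under isometries. It is upper semicontinuous, because $\phi$ is monotone and continuous. For a density $f$, let $f^*$ be the equimeasurable function that is a nonincreasing function of the distance from $o$.

\begin{theorem}\label{thm:main}
In each of the settings (a)--(c), let $X_1,\dots,X_N$ be independent with densities $f_i$, and let $X_1^*,\dots,X_N^*$ be independent with densities $f_i^*$. Then for all $s\ge0$,
\begin{equation}\label{eq:main1}
\PP\big(F(X_1,\dots,X_N)>s\big)\le\PP\big(F(X_1^*,\dots,X_N^*)>s\big).
\end{equation}
If $f_i\le a_i$, and the $Z_i$ are independent and uniform in the balls about $o$ of volume $1/a_i$, then
\begin{equation}\label{eq:main2}
\PP\big(F(X_1,\dots,X_N)>s\big)\le\PP\big(F(Z_1,\dots,Z_N)>s\big).
\end{equation}
\end{theorem}

We use coordinates $(t,z)\in\R\times\R^{n-1}$. In $\HH^n$ take $o=e_n$, $t=x_1$ and $z=(x_2,\dots,x_n)$. In $S^n$ take $o=e_{n+1}$, and parametrize the open hemisphere about $o$ by
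\begin{equation}\label{eq:chart}
(t,z)\mapsto(1+|z|^2)^{-1/2}(\sin t,\,z,\,\cos t),\qquad|t|<\pi/2 .
\end{equation}
In both cases the volume element has the form $w(z)\,dt\,dz$; on the sphere $w(z)=(1+|z|^2)^{-(n+1)/2}$. The map $t\mapsto-t$ is a reflection fixing $o$, and the distance from $o$ is a strictly increasing function of $|t|$.

In settings (a) and (b), let $D_1,\dots,D_N$ be arbitrary open balls about $o$. In all three settings, fix $s\ge0$ and put
\[
E=\{F>s\}\cap(D_1\times\dots\times D_N).
\]

\begin{lemma}\label{lem:sections}
For all $z_1,\dots,z_N$, the set of $t\in\R^N$ with $\big((t_i,z_i)\big)_{i\le N}\in E$ is convex and origin-symmetric.
\end{lemma}

\begin{proof}
Symmetry follows from the reflection $t\mapsto-t$. The conditions $(t_i,z_i)\in D_i$ define a box. We show that for $t$ in this box, $B((t_i,z_i),r_i)=\Gamma_i+t_ie_1$ in our coordinates, with $\Gamma_i$ compact, convex and independent of $t$. This is clear in $\HH^n$.

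On the sphere, the cap lies in the open hemisphere, and its points $(u,z)$ are given by
\[
\cos(u-t_i)\ge\psi_i(z):=\cos r_i\sqrt{(1+|z|^2)(1+|z_i|^2)}-\langle z,z_i\rangle .
\]
The function $\psi_i$ is convex. From $(t_i,z_i)\in D_i$ we get $(1+|z_i|^2)^{-1/2}>\sin r_i$, that is, $|z_i|<\cos r_i\sqrt{1+|z_i|^2}$. Hence $\psi_i>0$, and so $|u-t_i|<\pi/2$ on the cap. Thus the cap is contained in $\Gamma_i+t_ie_1$, where
\[
\Gamma_i=\{(u,z):|u|\le\pi/2,\ \cos u\ge\psi_i(z)\}
\]
is convex. Conversely, a point $(u,z)$ of $\Gamma_i+t_ie_1$ has $|u|<\pi$, and the formula in \eqref{eq:chart} maps it into the cap. So $\cos u>0$ and $|u|<\pi/2$, as required.

Put $K(t)=\bigcap_i(\Gamma_i+t_ie_1)$. As in \cite[\S3]{PP}, the convexity of the $\Gamma_i$ gives
\[
K\big((1-\lambda)t+\lambda t'\big)\supseteq(1-\lambda)K(t)+\lambda K(t').
\]
Suppose that $\phi(K(t))>s$ and $\phi(K(t'))>s$, so that both sets are nonempty. In setting (a), monotonicity and Theorem \ref{thm:BM} finish the proof. In setting (c), Theorem \ref{thm:borell} does so, because $w^{-1/n}=(1+|z|^2)^{(n+1)/(2n)}$ is convex.

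In setting (b), $K(t)$ and $K(t')$ are not points, so they have interior points by the strict convexity of balls. By Theorem \ref{thm:BMW} and the monotonicity and continuity of $W_k$, it suffices to approximate each such set $K=\bigcap B(x_i,r_i)$ from inside by members of $\CC_R^\infty$. Let $u_i=\cosh d(\cdot,x_i)/\cosh r_i$ and $G=\sum_iu_i^p$, where $p\ge1$. By \eqref{eq:dist}, $G$ is smooth and convex in the Euclidean sense. The sets $\{G\le1\}$ lie in $K$ and exhaust its interior as $p\to\infty$. In the hyperbolic metric, $\operatorname{Hess}u_i=u_iI$ and $|\nabla u_i|=u_i\tanh d(\cdot,x_i)$. So on $K$,
\[
\operatorname{Hess}G\ge pG\,I,\qquad|\nabla G|\le pG\tanh R .
\]
For large $p$, the boundary of $\{G\le1\}$ is therefore smooth, with $\kappa_i\ge\coth R>1$. Its Euclidean principal curvatures $(\kappa_i+\theta_n)/y$ are positive, so $\{G\le1\}\in\CC_R^\infty$.
\end{proof}

We pass from one symmetrization to balls by a compactness argument in the style of Baernstein and Taylor \cite{BT}.

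\begin{proposition}\label{prop:sym}
Let $0\le g_i\le1$ be measurable functions vanishing outside $D_i$, and let $B_i$ be the ball about $o$ of volume $\int g_i$. Then
\[
J(g_1,\dots,g_N):=\int_E\prod_{i=1}^Ng_i(x_i)\,d\vol(x_1)\cdots d\vol(x_N)
\le J(1_{B_1},\dots,1_{B_N}).
\]
\end{proposition}

\begin{proof}
Let $Sg_i$ be the function that, on each line $z=\mathrm{const}$, is the indicator of the centered interval of length $\int g_i(t,z)\,dt$. It vanishes almost everywhere outside $D_i$ and has the same integral as $g_i$. We first show that
\begin{equation}\label{eq:onestep}
J(g_1,\dots,g_N)\le J(Sg_1,\dots,Sg_N).
\end{equation}
Fix $z_1,\dots,z_N$. If the functions $g_i(\cdot,z_i)$ are indicators, then Lemma \ref{lem:sections} and Theorem \ref{thm:BLL} give the inequality for the integral in $t$. In general, cut the line into intervals of length $1/p$, and on each of them replace $g_i(\cdot,z_i)$ by the indicator of a subinterval with the same integral. As $p\to\infty$, these indicators converge weakly in $L^2$ to $g_i(\cdot,z_i)$, and their tensor products converge weakly as well. So the inequality persists. Integrating in $z_1,\dots,z_N$ proves \eqref{eq:onestep}.

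The tuples with $0\le g_i\le1_{D_i}$ and with the given integrals form a weakly compact set in $L^2$, on which $J$ is weakly continuous. Among the maximizers of $J$ on this set, choose one that minimizes $\sum_i\int g_i(x)\,d(o,x)\,d\vol(x)$. The operation $S$ strictly decreases this sum unless $Sg_i=g_i$ almost everywhere for all $i$. By \eqref{eq:onestep}, we must therefore have $Sg_i=g_i$.

The set $E$ is invariant under the isometries fixing $o$, so the same holds for every conjugate of $S$ by such an isometry. Hence each $g_i$ is an indicator function, and it is invariant under all reflections fixing $o$. These reflections generate the stabilizer of $o$, so $g_i$ is radial. On almost every line $z=\mathrm{const}$ it is the indicator of a centered interval. Taking lines that pass arbitrarily close to $o$, we see that its radial profile is nonincreasing. Thus $g_i=1_{B_i}$ almost everywhere.
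\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $\HH^n$, apply Proposition \ref{prop:sym} to $g_i1_{D_i}$ and let the balls $D_i$ increase to the whole space. By monotone convergence, the proposition holds for all integrable $0\le g_i\le1$, with $E=\{F>s\}$.

In all three settings, the choice $g_i=f_i/a_i$ now gives \eqref{eq:main2}. For \eqref{eq:main1}, take $g_i=1_{\{f_i>\alpha_i\}}$, so that $1_{B_i}=1_{\{f_i^*>\alpha_i\}}$ almost everywhere, and integrate over $\alpha_1,\dots,\alpha_N>0$.
\end{proof}

\section{The deterministic inequality and the remaining cases}\label{sec:last}

\begin{proof}[Proof of Corollary \ref{cor:BS}]
Let $\phi=V_j$, or let $\phi=W_k$ with $(k,R)$ admissible; the second choice completes the proof of Theorem \ref{thm:W}. Let $X_1,X_2,\dots$ be independent and uniform in $\Omega$, and let $Z_1,Z_2,\dots$ be independent and uniform in $B$. By monotonicity, $\phi(\bigcap_{i\le N}B(X_i,R))\ge\phi(\Omega^R)$ almost surely. By \eqref{eq:main2}, the same lower bound holds almost surely for the $Z_i$. The $Z_i$ are almost surely dense in $B$, so the sets $\bigcap_{i\le N}B(Z_i,R)$ decrease to $B^R$. Continuity gives $\phi(B^R)\ge\phi(\Omega^R)$.
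\end{proof}

\begin{remark}
We do not expect the constants in \eqref{eq:adm} to be optimal, but our method cannot reach all pairs $(k,R)$. Take $c=0$ and $\theta=e_n$ in \eqref{eq:symbol}. As all the curvatures tend to $1$, the bracket tends to $\binom{m-1}{k}-\binom{m-1}{k-1}$, which is negative for $k>m/2$. For $k=m$ the bracket is negative at every body with positive curvatures. So the second variation of $W_k$ loses ellipticity in these cases. This does not disprove \eqref{eq:PP} for them.
\end{remark}

\begin{remark}\label{rem:sphere}
Some restriction is necessary on the sphere. In $S^2$, take $N=3$ and $R=\pi-\delta$ with $\delta$ small, and let $v$ be the area of a cap of radius $\delta$. The intersection $\bigcap B(x_i,R)$ is the complement of three open caps of radius $\delta$ centered at the points $-x_i$. Its area exceeds $s=4\pi-3v$ exactly when two of these caps overlap.

Let the $X_i$ be uniform in a union of two disjoint caps of radius $0.9\delta$. Two of the three points lie in the same cap, so the left side of \eqref{eq:PP} equals $1$. The cap of the same area has radius about $0.9\sqrt2\,\delta>2\delta/\sqrt3$. Three uniform points in it therefore have mutual distances greater than $2\delta$ with positive probability, and the right side of \eqref{eq:PP} is less than $1$.
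\end{remark}

\end{document}
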